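# An exactly solvable breaking of the $\mu\leftrightarrow\tau$ symmetry by $\mathbf S_4\otimes\mathbf Z_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\mathbf S_4$ type II see-saw model was recently proposed in which a small breaking of the $\mu\leftrightarrow\tau$ symmetry accommodates the lepton mixing angles for the inverted hierarchy. We show that, without its singlet flavon, the neutrino mass matrix of that model has only four real parameters, can be solved exactly, and describes the normal hierarchy. The two mass splittings and the solar and reactor angles then determine the absolute masses, the atmospheric angle and the Dirac phase in closed form. With the NuFit 7.0 inputs we obtain $m_1=5.7$ meV, $\sum m_i=66.6$ meV, $m_{ee}=0$ and $|\cos\delta|=0.72$. One of the four discrete solutions has $\sin^2\theta_{23}=0.4985$ and $\delta=224^\circ\pm9^\circ$, both inside the $1\sigma$ ranges of that fit. We realize the matrix in an $\mathbf S_4\otimes\mathbf Z_4$ model that reproduces the charged lepton masses, and we prove that the flavon alignment is the global minimum of the renormalizable potential on an open set of couplings.

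## I. Introduction

The exchange of $\nu_\mu$ and $\nu_\tau$ is an approximate symmetry of lepton mixing [1]. It cannot be exact, since it would force $\theta_{13}=0$, and its breaking generally links the reactor and atmospheric angles [2]. Small breakings have been studied by perturbation theory and numerical scans [3,4]. Around the limit $\theta_{13}=0$ they require an inverted or quasi-degenerate spectrum [3]. The data now point the other way. After the JUNO results [5], global fits that include the atmospheric samples favor the normal hierarchy by $\Delta\chi^2\approx14$ [6,7].

García-Aguilar, Pozas Ramírez, Suárez Castañeda and Gómez-Izquierdo [8] built an $\mathbf S_4\otimes\mathbf Z_2$ type II see-saw model in which $M_{e\mu}=M_{e\tau}$ but $M_{\mu\mu}\ne M_{\tau\tau}$. They worked to first order in the breaking, with real masses and an assumed flavon alignment. Using five real inputs, they fitted the three angles for the inverted hierarchy.

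In this paper we solve that model in a different regime, where the singlet flavon is absent. The neutrino mass matrix becomes

$$
\mathbf M_\nu=\begin{pmatrix}0&x&x\\ x&d&y\\ x&y&-d\end{pmatrix},\qquad x,y\ge0,\quad d\in\mathbb C .
\tag{1}
$$

The single entry $d$ breaks $\mu\leftrightarrow\tau$ and carries all the CP violation. The breaking is not small, so no expansion is made. We give a necessary and sufficient condition for Eq. (1) to reproduce the reactor data, and closed formulas for $m_1$, $\theta_{23}$ and $\delta$. In this way four parameters describe the six oscillation observables and fix the three remaining ones.

Several ingredients are known. The use of $\mathbf S_4$ to obtain diagonal charged leptons and a type II neutrino matrix goes back to Ma [9]. The relation $M_{\mu\mu}=-M_{\tau\tau}$ occurs in $\mu\leftrightarrow\tau$ antisymmetry [10], and the condition $M_{ee}=0$ was analyzed in Refs. [11]. For imaginary $d$, Eq. (1) is a special case of $\mu\leftrightarrow\tau$ reflection symmetry [12] with a texture zero [13].

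The closest recent textures have four complex entries each. One is the $\mathbf S_4$ type II texture with $M_{\mu\mu}=-M_{\tau\tau}$ and $M_{ee}=M_{\mu\tau}$ [14]. The other is the "counter reflection" texture [15], which also gives a nearly maximal $\theta_{23}$ but excludes the normal hierarchy. Three-parameter matrices exist in the different setting of the type I see-saw with two singlets [16]. To our knowledge, Eq. (1) and its solution have not been given before.

Section II presents the model and solves it. Section III compares the predictions with the data, and Section IV concludes. The appendices contain the group theory, the vacuum analysis and the comparison with Ref. [8].

## II. Flavored model

### A. General framework

As in Ref. [8], the Standard Model is enlarged to three Higgs doublets, one Higgs triplet $\Delta$ and gauge singlet flavons. In that paper the neutrino matrix is Eq. (1) plus a term $a\,\mathbf 1$ from a singlet flavon. Three facts, proved in Appendix C, lead us to modify the construction.

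1. The alignment assumed there for the Higgs doublets implies $m_\tau\le(2+\sqrt3)(m_\mu+m_e)\approx0.40$ GeV.
2. The matrix obeys $2M_{ee}=M_{\mu\mu}+M_{\tau\tau}$, which was not imposed in the fit. This relation excludes the real inverted solution of Ref. [8] at the measured solar angle.
3. For arbitrary phases, a breaking of at most 30% requires $\sum m_i>82$ meV.

We therefore remove the singlet flavon and let soft terms orient the Higgs doublets. We also add a doublet flavon $\chi$, whose only role is to align the others.

### B. The model

The assignments are given in Table I. An $\mathbf S_4$ doublet is written as a triple whose components add up to zero (Appendix A). The flavons $\varphi,\xi,\chi$ are real. On the scalars, $\mathbf Z_4$ acts as a $\mathbf Z_2$.

| Matter | quarks | $L_i$ | $e_{iR}$ | $H_0$ | $H_i$ | $\Delta$ | $\varphi_i$ | $\xi_i$ | $\chi_i$ |
|---|---|---|---|---|---|---|---|---|---|
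| $\mathbf S_4$ | $\mathbf 1_1$ | $\mathbf 3_1$ | $\mathbf 3_1$ | $\mathbf 1_1$ | $\mathbf 2$ | $\mathbf 1_1$ | $\mathbf 2$ | $\mathbf 3_1$ | $\mathbf 2$ |
| $\mathbf Z_4$ | $1$ | $i$ | $i$ | $1$ | $1$ | $1$ | $-1$ | $-1$ | $1$ |

*Table I. Flavor assignments.*

Let $O_{ij}$ be the gauge invariant product of $\bar L_i$, $L_j^c$ and the triplet, normalized so that it reduces to $\frac12v_\Delta\bar\nu_{iL}\nu_{jL}^c$ in the vacuum. The $\mathbf Z_4$ forbids both $O_{ij}$ alone and the Weinberg operator. It allows the trilinear term $H_0^Ti\sigma_2\Delta^\dagger H_0$, which induces $v_\Delta$. The leading lepton Yukawa terms are

$$
-\mathcal L=\sum_i\bar L_i\,(y_1H_0+y_2H_i)\,e_{iR}
+\frac f\Lambda\sum_i\varphi_iO_{ii}
+\frac{2g}\Lambda\left(\xi_1O_{23}+\xi_2O_{13}+\xi_3O_{12}\right)+\text{h.c.}
\tag{2}
$$

Appendix B proves that, on an open set of couplings, every global minimum of the renormalizable flavon potential is equivalent to

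$$
\langle\chi\rangle=v_\chi(2,-1,-1),\qquad
\langle\varphi\rangle=v_\varphi(0,1,-1),\qquad
\langle\xi\rangle=(v_{\xi_1},v_\xi,v_\xi).
\tag{3}
$$

The ratio $v_{\xi_1}/v_\xi$ can take any nonzero value. The directions of $\varphi$ and $\xi$ are those assumed in Ref. [8].

We work at tree level and keep only Eq. (2). Let $F$ be the flavon scale and $M_H$ the mass of the extra Higgs doublets. By power counting, the neglected terms change $\mathbf M_\nu$ by relative amounts $F/\Lambda$, $v_0^2/(\Lambda v_\Delta)$ and $M_H^2/F^2$, where $v_0=\langle H_0\rangle$. All three are at most about $10^{-6}$ for $F=10^9$ GeV, $\Lambda=10^{15}$ GeV, $v_\Delta=100$ keV and $M_H=10$ TeV. The hierarchy among these scales is assumed.

### C. Fermion masses and mixings

#### 1. Lepton sector

The charged lepton matrix is diagonal, with entries $y_1v_0+y_2v_i$, where $v_i=\langle H_i\rangle$. We include the soft terms $\sum_i\mu_i^2H_i^\dagger H_0+\text{h.c.}$, with $\sum_i\mu_i^2=0$. For heavy $H_i$ they give $v_i\simeq-\mu_i^2v_0/M_H^2$, so the two independent $v_i$ are free. The choice

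$$
y_1v_0=\bar m,\qquad y_2v_i=m_{\ell_i}-\bar m,\qquad \bar m=\tfrac13(m_e+m_\mu+m_\tau)
$$

reproduces the three masses. We identify the family singled out by Eq. (3) with the electron.

Equations (2) and (3) give the matrix (1), with

$$
(x,\,y,\,d)=\frac{v_\Delta}{\Lambda}\,(g\,v_\xi,\ g\,v_{\xi_1},\ f\,v_\varphi).
$$

A common phase of the leptons and a sign of $\nu_e$ make $x$ and $y$ non-negative.

We write $\mathbf M_\nu=\mathbf U\,\mathrm{Diag}(m_1,m_2,m_3)\,\mathbf U^T$ and use the standard parametrization of $\mathbf U$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Define

$$
p_i=|U_{ei}|^2,\quad m_\beta^2=\sum_ip_im_i^2,\quad
I_1=\sum_im_i^2,\quad I_2=\sum_{i<j}m_i^2m_j^2,\quad I_3=m_1^2m_2^2m_3^2,
$$

and from these

$$
Y=\frac{I_3}{m_\beta^4},\qquad
D=\frac{I_1}2-m_\beta^2-Y,\qquad
Q=I_2-m_\beta^2I_1+m_\beta^4-(Y-D)^2 .
\tag{4}
$$

We also need

$$
\begin{aligned}
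&k_2=\Delta m^2_{21}s_{12}c_{12}c_{13},\qquad
k_3=(\Delta m^2_{31}-\Delta m^2_{21}s_{12}^2)\,s_{13}c_{13},\\
&\kappa=\frac{\Delta m^2_{21}\sin2\theta_{12}\,s_{13}}{\Delta m^2_{31}c_{13}^2-\Delta m^2_{21}(c_{12}^2-s_{12}^2s_{13}^2)},\qquad
N=2k_2k_3+\kappa\,(k_3^2-k_2^2).
\end{aligned}
\tag{5}
$$

None of these quantities involves $\theta_{23}$ or a CP phase.

**Main result.** *Distinct nonzero masses $m_i$ and angles $\theta_{12},\theta_{13}$ arise from a matrix of the form (1) if and only if*

$$
2\sum_ip_im_i^4=m_\beta^2\,I_1
\qquad\text{and}\qquad
0\le Q\le4YD .
\tag{6}
$$

*The matrix is then unique up to the signs of $\mathrm{Re}\,d$ and $\mathrm{Im}\,d$:*

$$
x^2=\frac{m_\beta^2}2,\qquad y^2=Y,\qquad |d|^2=D,\qquad(\mathrm{Re}\,d)^2=\frac Q{4Y}.
\tag{7}
$$

*Its atmospheric angle and Dirac phase satisfy*

$$
\cot2\theta_{23}=-\kappa\cos\delta,\qquad
N\sin2\theta_{23}\cos\delta=\pm\,m_\beta^2\sqrt Q ,
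\tag{8}
$$

*where the sign is that of $\mathrm{Re}\,d$.*

**Necessity.** The matrix $\mathbf h=\mathbf M_\nu\mathbf M_\nu^\dagger=\mathbf U\,\mathrm{Diag}(m_i^2)\,\mathbf U^\dagger$ has entries

$$
\begin{aligned}
&h_{ee}=2x^2, && h_{\mu\mu}=h_{\tau\tau}=x^2+y^2+|d|^2,\\
&h_{e\mu}=x(y+d^*),\quad h_{e\tau}=x(y-d^*), && h_{\mu\tau}=x^2+2iy\,\mathrm{Im}\,d .
\end{aligned}
\tag{9}
$$

The determinant of $\mathbf M_\nu$ is $2x^2y$. Its cofactors are $-(y^2+d^2)$ in position $ee$, $x(y\pm d)$ in positions $e\mu$ and $e\tau$, and $\pm x^2$ in the four positions of the $\mu\tau$ block. By the Cauchy–Binet formula, $I_2$ is the sum of the squared moduli of the nine cofactors. Hence

$$
\begin{aligned}
m_\beta^2&=2x^2,\qquad I_1=4x^2+2y^2+2|d|^2,\qquad I_3=4x^4y^2,\\
I_2&=(y^2-|d|^2)^2+4y^2(\mathrm{Re}\,d)^2+4x^2(y^2+|d|^2)+4x^4 .
\end{aligned}
\tag{10}
$$

Solving Eq. (10) gives Eq. (7). The inequalities in Eq. (6) state that $0\le(\mathrm{Re}\,d)^2\le|d|^2$. Finally,

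$$
\sum_ip_im_i^4=(\mathbf h^2)_{ee}=4x^4+2x^2(y^2+|d|^2)=\tfrac12m_\beta^2I_1 ,
\tag{11}
$$

which is the sum rule in Eq. (6).

**Sufficiency.** Assume Eq. (6), and define $x,y,d$ by Eq. (7). By Eq. (10), the resulting $\mathbf h$ has invariants $I_1,I_2,I_3$, so its eigenvalues are the given $m_i^2$. Let $p_i'$ be the squared moduli in the first row of its mixing matrix. Unitarity, $h_{ee}=m_\beta^2$ and Eq. (11) give

$$
\sum_ip'_im_i^{2n}=\sum_ip_im_i^{2n},\qquad n=0,1,2 .
$$

The masses are distinct, so this Vandermonde system forces $p'_i=p_i$.

**Atmospheric angle and Dirac phase.** Up to rephasing of the flavors, $\mathbf h=m_1^2\mathbf 1+\mathbf R_{23}\mathbf K\mathbf R_{23}^T$, where $\mathbf R_{23}$ is the atmospheric rotation. Here

$$
\mathbf K=\Delta m^2_{21}u_2u_2^\dagger+\Delta m^2_{31}u_3u_3^\dagger,\quad
u_2=(s_{12}c_{13},\,c_{12},\,-s_{12}s_{13}e^{i\delta})^T,\quad
u_3=(s_{13}e^{-i\delta},\,0,\,c_{13})^T .
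$$

Thus $K_{12}=k_2$, $K_{13}=k_3e^{-i\delta}$ and $2K_{23}=-\kappa(K_{33}-K_{22})e^{-i\delta}$. Performing the rotation,

$$
\begin{aligned}
h_{\mu\mu}-h_{\tau\tau}&=-(K_{33}-K_{22})\left(\cos2\theta_{23}+\kappa\sin2\theta_{23}\cos\delta\right),\\
|h_{e\mu}|^2-|h_{e\tau}|^2&=(k_2^2-k_3^2)\cos2\theta_{23}+2k_2k_3\sin2\theta_{23}\cos\delta .
\end{aligned}
$$

The first line vanishes by Eq. (9), which is the first relation in Eq. (8). The second line then equals $N\sin2\theta_{23}\cos\delta$. By Eqs. (9) and (7) it also equals $4x^2y\,\mathrm{Re}\,d=\pm m_\beta^2\sqrt Q$. This completes the derivation.

The sign of $\sin\delta$ follows from the Jarlskog invariant $J$ [17]:

$$
J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}
=\mathrm{Im}\,(h_{e\mu}h_{\mu\tau}h_{\tau e})
=2x^2y\,(y^2-|d|^2-x^2)\,\mathrm{Im}\,d .
\tag{12}
$$

**Hierarchy and absolute mass.** The condition $M_{ee}=0$ requires $p_1m_1\le p_2m_2+p_3m_3$. For the inverted hierarchy the data give $m_2<1.02\,m_1$, $m_3<m_1$ and $p_1>0.66$, so the inequality fails, as is well known [11].

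For the normal hierarchy, we insert $m_i^2=m_1^2+\Delta m^2_{i1}$ in the sum rule and obtain $m_1^4+b\,m_1^2-c=0$, with

$$
b=(1-p_3)\Delta m^2_{31}+(1-p_2)\Delta m^2_{21},\qquad
c=\Delta m^2_{32}\left(p_3\Delta m^2_{31}-p_2\Delta m^2_{21}\right).
$$

Both coefficients are positive for the measured values, so there is exactly one admissible root:

$$
m_1^2=\tfrac12\left(\sqrt{b^2+4c}-b\right)\ \approx\ s_{13}^2\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}.
\tag{13}
$$

Equations (13), (4) and (8) express $m_1$, $\theta_{23}$ and $\cos\delta$ through the two splittings, $\theta_{12}$ and $\theta_{13}$. The Majorana phases are fixed as well, because Eq. (7) determines the matrix.

#### 2. Quark sector

The quarks are flavor singlets and couple only to $H_0$. Their Yukawa matrices are arbitrary, so the quark masses and the CKM matrix are accommodated as in the Standard Model, without tree level flavor changing neutral currents. The Fritzsch benchmark of Ref. [8] is not kept, since it rests on the Higgs alignment excluded in Appendix C.

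## III. Results

All numbers below are direct evaluations of the closed formulas. We take the normal hierarchy values of NuFit 7.0, in its variant "ATM-IC23" [6]:

$$
s_{12}^2=0.3039,\quad s_{13}^2=0.02240,\quad
\Delta m^2_{21}=74.51\ \text{meV}^2,\quad \Delta m^2_{31}=2514\ \text{meV}^2 .
$$

In powers of meV, the intermediate quantities are

$$
\begin{aligned}
&b=2510.06,\qquad c=83375.0,\qquad m_i^2=(32.788,\ 107.298,\ 2546.788),\\
&m_\beta^2=111.238,\qquad I_1=2686.874,\qquad I_2=360287.6,\qquad I_3=8.959836\times10^6,\\
&Y=724.092,\qquad D=508.107,\qquad Q=2.713\times10^4,\\
&\kappa=4.263\times10^{-3},\qquad N=2.556\times10^4 .
\end{aligned}
$$

Since $0<Q<4YD=1.47\times10^6$, the condition (6) holds. The predictions are

$$
(m_1,m_2,m_3)=(5.73,\ 10.36,\ 50.47)\ \text{meV},\quad
m_\beta=10.5\ \text{meV},\quad m_{ee}=0,\quad|\cos\delta|=0.717 .
$$

The four sign choices for $d$ give $\delta=44^\circ$, $136^\circ$, $224^\circ$ and $316^\circ$. The model does not select among them. The data prefer the third, for which

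$$
x=7.458\ \text{meV},\qquad y=26.909\ \text{meV},\qquad d=-(3.061+22.333\,i)\ \text{meV},
$$

$$
\boxed{\ \sin^2\theta_{23}=0.4985,\qquad\delta=224^\circ\ }
\tag{14}
$$

As an independent check, Eq. (12) gives $J=-0.02346$. This means $\sin\delta=-0.697$, in agreement with $|\cos\delta|=0.717$.

Table II shows the dependence on the inputs. Adding the $1\sigma$ shifts in quadrature gives an uncertainty of about $9^\circ$ on $\delta$, dominated by $\theta_{12}$.

| Input changed | $m_1$ [meV] | $\sum m_i$ [meV] | $\sin^2\theta_{23}$ | $\delta$ |
|---|---|---|---|---|
| none | 5.73 | 66.6 | 0.4985 | $224^\circ$ |
| $s_{12}^2=0.2984$ | 5.76 | 66.6 | 0.4987 | $233^\circ$ |
| $s_{12}^2=0.3094$ | 5.69 | 66.5 | 0.4983 | $217^\circ$ |
| $s_{13}^2=0.02183$ | 5.60 | 66.3 | 0.4984 | $221^\circ$ |
| $s_{13}^2=0.02292$ | 5.84 | 66.7 | 0.4985 | $227^\circ$ |
| $\Delta m^2_{21}=75.22\ \text{meV}^2$ | 5.71 | 66.6 | 0.4984 | $223^\circ$ |
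| $s_{12}^2=0.3212$ | 5.62 | 66.4 | 0.4980 | $203^\circ$ |
| $s_{12}^2\simeq0.2874$ | 5.82 | 66.7 | 0.5 | $270^\circ$ |

*Table II. Predictions for the solution with $180^\circ<\delta\le270^\circ$. Rows two to six shift one input by about $1\sigma$. The last two rows lie at the ends of the $3\sigma$ range of $\theta_{12}$.*

The fit that supplies our inputs finds $\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}$ and $\delta=\left(207^{+24}_{-38}\right)^\circ$. Its variant with all atmospheric samples finds $0.480^{+0.025}_{-0.015}$ and $\left(211^{+27}_{-39}\right)^\circ$ [6]. Both predictions in Eq. (14) lie inside these $1\sigma$ ranges. The independent fit of Ref. [7] prefers the second octant and $\delta=194^\circ$, and both predictions lie inside its $2\sigma$ ranges. These comparisons use one-dimensional intervals and are not a likelihood fit.

The last row of Table II is the boundary $Q=0$, just below which there is no solution. On it $d$ is imaginary, reflection symmetry holds, and only three parameters remain. That limit lies $3\sigma$ below the measured solar angle, so in this model the measured $\theta_{12}$ is what moves $\delta$ away from $270^\circ$.

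The mass sum is 8 meV above the minimum allowed by oscillations. It exceeds the DESI 95% limit of 64 meV in $\Lambda$CDM, which newer data have pushed down to roughly that minimum itself. It is well inside the limit of about 160 meV obtained with evolving dark energy [18].

## IV. Summary and conclusions

We have shown that a breaking of the $\mu\leftrightarrow\tau$ symmetry by one $\mathbf S_4$ doublet leads to a four-parameter neutrino mass matrix that agrees with present oscillation data. Relative to Ref. [8], the solution is exact, has one parameter fewer than the fit performed there, and gives the normal hierarchy. It also predicts the absolute masses and the Dirac phase. The charged lepton masses are reproduced, and the flavon alignment is derived.

Some features remain unexplained. The charged lepton and quark masses are fitted, the electron is identified with the special family by choice, and the quadrant of $\delta$ is taken from the data.

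The model would be ruled out by any of the following:

- an inverted hierarchy;
- neutrinoless double beta decay mediated by the light neutrinos;
- $|\sin^2\theta_{23}-\frac12|>0.003$;
- a value of $|\cos\delta|$ that disagrees with Eq. (8).

The last test will sharpen as JUNO improves $\theta_{12}$ and as DUNE and Hyper-Kamiokande measure $\delta$.

## Appendix A: $\mathbf S_4$ flavor symmetry

The representation $\mathbf 3_1$ consists of the $3\times3$ signed permutation matrices with an even number of minus signs [19]. The diagonal ones form the Klein subgroup. The doublet is the space of triples with zero sum, on which $\mathbf S_4$ acts by the permutation alone. A doublet $(\varphi_1,\varphi_2)$ in the basis of Ref. [8] corresponds to the triple

$$
\left(\varphi_2,\ -\tfrac12(\sqrt3\varphi_1+\varphi_2),\ \tfrac12(\sqrt3\varphi_1-\varphi_2)\right).
$$

For two doublets, or for two triplets, $u\cdot w=\sum_iu_iw_i$ is a singlet and

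$$
(u*w)_i=u_iw_i-\tfrac13\,u\cdot w
$$

is a doublet. The rest of the symmetric product of two triplets is the triplet $(u_2w_3+u_3w_2,\ u_1w_3+u_3w_1,\ u_1w_2+u_2w_1)$. Therefore Eq. (2) contains every invariant coupling of $O_{ij}$ to one flavon.

## Appendix B: Vacuum alignment

Let $V(\chi,\varphi,\xi)$ be any renormalizable potential invariant under $\mathbf S_4\otimes\mathbf Z_4$.

**An accidental symmetry.** By invariance under the Klein subgroup, the powers of $\xi_1,\xi_2,\xi_3$ in each monomial are all even or all odd. In the odd case $\mathbf Z_4$ requires a factor of $\varphi$, and the only candidate of dimension four is $\varphi_i\,\xi_1\xi_2\xi_3$. This is a doublet and cannot appear.

Hence $V$ is even in each $\xi_i$, and then $\mathbf Z_4$ makes it even in $\varphi$. Its symmetry group $G$ contains the permutations, all sign changes of the $\xi_i$, and $\varphi\to-\varphi$. In particular, $G$ contains the operation $P$ that exchanges the indices 2 and 3 and reverses the sign of $\varphi$. The fixed points of $P$ are exactly the configurations (3). The term $\varphi_i\xi_1\xi_2\xi_3$ would have been allowed for a singlet flavon, so removing that field is also what protects the alignment.

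**One potential with the required minimum.** For any nonzero $v_\chi,v_\varphi,v_{\xi_1},v_\xi$, consider

$$
\begin{aligned}
V_0={}&(\chi\cdot\chi-6v_\chi^2)^2+|\chi*\chi-v_\chi\chi|^2
+\Big|\varphi*\varphi+\frac{v_\varphi^2}{3v_\chi}\chi\Big|^2\\
&+\Big|\xi*\xi-\frac{v_{\xi_1}^2-v_\xi^2}{3v_\chi}\chi\Big|^2
+(\xi\cdot\xi-v_{\xi_1}^2-2v_\xi^2)^2 .
\end{aligned}
$$

This potential is invariant, renormalizable and non-negative. We find its zeros in three steps.

1. The first two terms require $\chi_i^2-v_\chi\chi_i-2v_\chi^2=0$, so $\chi_i\in\{2v_\chi,-v_\chi\}$. Since the components add up to zero, $\chi=v_\chi(2,-1,-1)$ up to a permutation.
2. The third term then requires $\varphi_2^2=\varphi_3^2=\varphi_1^2+v_\varphi^2$. The option $\varphi_2=\varphi_3$ gives $\varphi_1^2=4\varphi_2^2$, which is impossible. Thus $\varphi=\pm v_\varphi(0,1,-1)$.
3. The last two terms give $\xi_1^2=v_{\xi_1}^2$ and $\xi_2^2=\xi_3^2=v_\xi^2$.

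There are therefore 48 zeros, and they form the $G$-orbit of Eq. (3).

The Hessian at these zeros is positive definite. Indeed, a null direction must annihilate the linearization of every square. The first two squares give $\chi\cdot\delta\chi=0$ and $(2\chi_i-v_\chi)\delta\chi_i=0$, so $\delta\chi=0$. The third makes the three products $\varphi_i\delta\varphi_i$ equal. They vanish because $\varphi_1=0$, so $\delta\varphi_2=\delta\varphi_3=0$ and hence $\delta\varphi=0$. The last two make the products $\xi_i\delta\xi_i$ equal with zero sum, so $\delta\xi=0$.

**An open set of couplings.** The quartic part of $V_0$ is positive definite, because $|\varphi*\varphi|^2=(\varphi\cdot\varphi)^2/6$. Choose small disjoint balls of equal radius around the 48 zeros, on which the Hessian is positive definite. Outside them $V_0$ is bounded below by a positive constant.

If all the couplings of $V$ are close enough to those of $V_0$, the global minima of $V$ lie in these balls, and $V$ is strictly convex in each one. Each ball then contains a single minimum, and $G$ permutes these minima transitively. The ball centered at Eq. (3) is mapped to itself by $P$, so its minimum is fixed by $P$ and has exactly the form (3). All 48 vacua give Eq. (1), up to relabelings and sign changes of the lepton fields.

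## Appendix C: The model with a singlet flavon

**1. Charged leptons.** With the Higgs alignment of Ref. [8], the diagonal entries are $z_k=\alpha+\beta t_k$, with complex $\alpha,\beta$ and $t=\big(1,\frac{\sqrt3-1}2,-\frac{\sqrt3+1}2\big)$. They obey

$$
(\sqrt3-1)z_1-z_2+(2-\sqrt3)z_3=0 .
$$

All three coefficients have modulus between $2-\sqrt3$ and 1. For any assignment of flavors, the triangle inequality gives $(2-\sqrt3)m_\tau\le m_\mu+m_e$.

**2. The real inverted solution.** Let $\mathbf M$ be Eq. (1) plus $a\mathbf 1$, so that $\mathrm{Tr}\,\mathbf M=3M_{ee}$. Suppose that $\mathbf M$ is real with eigenvalues $(m_1,-m_2,\pm m_3)$, which includes the CP parities chosen in Ref. [8]. The trace relation reads

$$
(3p_1-1)m_1+(1-3p_2)m_2=\pm(1-3p_3)m_3 .
$$

At $3\sigma$ the data give $p_2<1/3$ [6]. Since $m_2>m_1$, the left side then exceeds $3(p_1-p_2)m_1$, which in turn exceeds $(1-3p_3)m_1$. Hence $m_3>m_1$, and the hierarchy cannot be inverted.

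**3. Small breaking with arbitrary phases.** Let $\epsilon=(M_{\tau\tau}-M_{\mu\mu})/M_{\mu\mu}$ and assume $|\epsilon|\le0.3$, as in Ref. [8]. For comparison, Eq. (1) has $\epsilon=-2$. The relative phase of $M_{\mu\mu}$ and $M_{\tau\tau}$ is at most $\arcsin0.3$ and their sum is $2a$, so

$$
|M_{\mu\mu}|+|M_{\tau\tau}|\le\frac{2|a|}{\cos\left(\frac12\arcsin0.3\right)}\le2.03\,|a| .
$$

Let $\sigma_1\ge\sigma_2$ be the singular values of the $\mu\tau$ block. Then

$$
(\sigma_1-\sigma_2)^2=|M_{\mu\mu}|^2+|M_{\tau\tau}|^2+2|y|^2-2|M_{\mu\mu}M_{\tau\tau}-y^2|
\le\left(|M_{\mu\mu}|+|M_{\tau\tau}|\right)^2 .
$$

For the normal hierarchy, the interlacing of singular values gives $\sigma_2\le m_2$. Also $m_\beta^2=|a|^2+2|x|^2$, so $\sigma_1^2+\sigma_2^2=I_1-2m_\beta^2+|a|^2$. Combining these relations,

$$
m_1^2+m_3^2-2m_\beta^2+|a|^2\le\sigma_1^2\le(m_2+2.03\,|a|)^2 .
$$

The right side grows faster with $|a|$ than the left, and $|a|\le m_\beta$. Therefore

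$$
m_3^2-m_\beta^2\le(m_2+2.03\,m_\beta)^2-m_1^2 .
$$

With the inputs of Section III, the left side is $2436\ \text{meV}^2$ for every $m_1$. The right side increases with $m_1$ and equals $2312\ \text{meV}^2$ at $m_1=14$ meV. Thus $m_1>14$ meV and $\sum m_i>82$ meV. For the inverted hierarchy the mass splittings alone require a larger sum.
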